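# Instability of the V0 order and of the Ising transitions in a U(1) quantum link ladder with weak rung disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the spin-1/2 U(1) quantum link model on a two-leg ladder with random rung hoppings. Recent numerical results suggest that its ordered V0 phase and its Ising transitions survive such disorder up to a finite threshold. We show that at non-zero mass the disorder cancels from the energy difference of the two V0 states at first order, but acts as a random field at second order. We prove that the spontaneous order parameter, which is positive in the clean ladder, tends to zero as the disorder strength $\delta\to0^+$. The order is lost on ladders much longer than $\delta^{-4}$. The proof is unconditional at strong rung hopping. It extends to every gapped point of the clean V0 phase at which a certain clean susceptibility is non-zero. We also show that, at any mass, scaling with $\nu=1$ is incompatible with the rung disorder being irrelevant.

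## I. Introduction

Cold atoms offer access to lattice gauge theories in regimes that are hard for Monte Carlo methods [1]. Quantum link models, which replace each electric field by a finite spin, are a common starting point [2], and the two-leg ladder is the simplest geometry with plaquettes. Cardarelli, Greschner and Santos [3] found that the spin-1/2 ladder has a vortex–antivortex (VA) phase at weak rung hopping and a twofold degenerate vortex–zero-flux (V0) phase at strong rung hopping. At zero mass a symmetry-protected topological (SPT) phase lies between them.

Experimental hoppings are never exactly uniform. Rakov, Tagliacozzo, Lewenstein, Zakrzewski and Chanda [4] therefore studied the disordered model by DMRG, with up to 160 rungs. They concluded that weak rung disorder leaves all three transitions in the clean Ising class, and that at mass $0.25$ the V0 order persists up to $\delta\approx0.4$. This would evade the Harris criterion [5], and they proposed that the disorder couples only to a gapped sector. We know of no later study of the question.

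Here we treat the problem analytically and reach the opposite conclusion. We rewrite the model as a spin chain (Section II) and establish the clean V0 phase at strong rung hopping (Section III). We then prove that arbitrarily weak rung disorder suppresses its order, and we rule out clean Ising scaling (Section IV). Section V comments on leg disorder, and Section VI lists what remains open.

The mechanism is that of Imry and Ma [6], made rigorous by Aizenman and Wehr [7] and extended to quantum systems in Ref. [8]. Those theorems control the observable conjugate to the random parameter. Here that observable is the rung hopping, which has the *same* expectation in both V0 states, so they do not constrain the order. Bond disorder that couples linearly to a spontaneous dimerization was discussed in Ref. [9]. The generation of relevant disorder through gapped modes appears in the bosonization study [10]. To control the second-order effect we use reflection positivity [11], in the block form applied to one-dimensional ground states in Ref. [12].

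## II. The System

The Hamiltonian of Refs. [3,4], with unit leg hopping, is

$$
H=m\sum_{i,j}(-1)^{i+j}\psi^\dagger_{(i,j)}\psi_{(i,j)}-\sum_{i,j}\big[\psi^\dagger_{(i,j)}S^+\psi_{(i+1,j)}+{\rm h.c.}\big]-\sum_iJ_i\big[\psi^\dagger_{(i,0)}S^+\psi_{(i,1)}+{\rm h.c.}\big],\tag{1}
$$

where $i=0,\dots,L-1$, $j=0,1$, and $S^+$ acts on the link being crossed. We take $J_i=\bar J+\delta\xi_i$ with $\xi_i$ independent and uniform on $[-1,1]$, and write $\mathbb E$ for the disorder average. The ladder is either a ring of even length or open with fixed outer links. The virtual fields above and below it are staggered as in Refs. [3,4]. Gauss's law then says that the flux leaving a site through its three links equals its occupation minus $1/2$.

Let $\tau_e=+1$ if the flux on link $e$ points from its even end to its odd end, and $\tau_e=-1$ otherwise. The links determine the occupations, and a configuration is admissible when the three $\tau_e$ at each site are not all equal. Write $a_i,b_i$ for the two leg variables between rungs $i$ and $i+1$, and $\rho_i$ for the rung variable. Appendix A shows that (1) is unitarily equivalent to

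$$
H=m\sum_e\tau_e-\sum_i\big(a_{i-1}F_{a_i}+b_{i-1}F_{b_i}\big)-\sum_iJ_iK_i,\qquad K_i=F_{\rho_i}.\tag{2}
$$

Here $F_e$ flips link $e$ if the other two links at each of its ends are opposite, and gives zero otherwise. The factors $a_{i-1},b_{i-1}$ are the fermionic signs. At each site we are free to choose which of the two leg flips carries the sign.

The V0 order parameter is

$$
O=\sum_is_i,\qquad s_i=\tfrac12(-1)^i(a_i+b_i).\tag{3}
$$

This is the leg magnetization of Ref. [4] with its sign retained. The sign matters, because a sum of absolute values stays non-zero when the ladder breaks into domains. Both translation by one rung and reflection about a rung reverse $O$.

Cutting a ladder, joining two ladders, or changing the boundary condition alters the ground-state energy by at most a constant. To see this, measure the links near the cut and overwrite them. Any two pairs of leg links can be connected admissibly through the pair $(+,+)$, and distant terms of $H$ are unaffected. We call this operation *gluing*.

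By gluing, the ground-state energy per rung of $H-hO$ converges almost surely to a limit $e(\delta,h)$, independent of the boundary condition. It is even and concave in $h$. The spontaneous order is

$$
M(\delta)=-\partial_h^+e(\delta,0)=\lim_{h\downarrow0}\lim_{L\to\infty}\mathbb E\langle O\rangle/L .\tag{4}
$$

By the variational principle, $M(\delta)$ almost surely bounds $\limsup|\langle O\rangle|/L$ along any sequence of ground states of $H$. Below, $C$ denotes constants that do not depend on the system size and stay bounded as $\delta\to0$.

## III. The V0 phase of the system without disorder

We call $(m,\bar J)$ a *gapped V0 point* if $M(0)>0$ and the following holds for some $\Delta,c>0$. On clean rings of large length $n\in4\mathbb N$, two levels lie within $O(e^{-cn})$ of $ne_0$, where $e_0=e(0,0)$, and all other levels lie above $ne_0+\Delta$.

Let $P$ project onto the doublet, and put $G=(1-P)(H-ne_0)^{-1}(1-P)$ and $M_n=\|POP\|/n$. Appendix B shows that $M_n\ge M(0)-O(1/n)$. So $POP$ has eigenvectors $|\pm\rangle$ with eigenvalues $\pm nM_n$, and these are exchanged by translation and by reflection about any rung. Consequently $\langle\pm|K_i|\pm\rangle=k$ depends neither on $i$ nor on the sign. Rung disorder therefore does not distinguish the two states at first order.

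At second order the relevant quantities are

$$
\chi^\pm_{ij}=2\,{\rm Re}\langle\pm|K_iGK_j|\pm\rangle,\qquad\kappa_r=\tfrac12\big(\chi^+_{0r}-\chi^-_{0r}\big).\tag{5}
$$

Translation symmetry gives $\chi^\pm_{i,i+r}=\bar\chi_r\pm(-1)^i\kappa_r$. Reflection forces $\kappa_r=0$ for even $r$, but not for odd $r$.

The effect is explicit at large $\bar J$. Rung $i$ can flip only if $a_{i-1}\ne a_i$ and $b_{i-1}\ne b_i$. The rung term thus selects four patterns in which both legs alternate. The two *columnar* patterns $a_i=b_i=\pm(-1)^i$ are the V0 states. The two *staggered* patterns have $a_i=-b_i$.

A free rung has energy $-\omega_i$, with $\omega_i=(J_i^2+m^2)^{1/2}$, and takes the value $\alpha$ with probability $(1-\alpha m/\omega_i)/2$. A leg link of value $\alpha$ can flip only when both adjacent rungs equal $\alpha$, and the flip freezes them. The mass terms of the three links cancel in the intermediate state, which therefore costs $\omega_i+\omega_{i+1}$. The second-order energy of the link is

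$$
-\frac{(1-\alpha m/\omega_i)(1-\alpha m/\omega_{i+1})}{4(\omega_i+\omega_{i+1})}=(\text{even in }\alpha)+\frac{\alpha m}{4\omega_i\omega_{i+1}}.\tag{6}
$$

For $J_i=\bar J+x_i$, the energies of the two columnar patterns therefore contain

$$
\pm\frac m2\sum_i\frac{(-1)^i}{\omega_i\omega_{i+1}}=\pm\frac{m}{2\bar J^4}\sum_i(-1)^ix_ix_{i+1}+O(L\bar J^{-5}).\tag{7}
$$

Every term involving a single $x_i$ cancels in the alternating sum, but the products $x_ix_{i+1}$ do not. They form a random field. Appendix C makes this expansion rigorous and proves the following.

**Theorem 1.** *For every $m\neq0$ there is $J_0(m)$ such that each $\bar J\ge J_0(m)$ gives a gapped V0 point. Moreover, $M(0)\to1$ as $\bar J\to\infty$, and for all large $n$*

$$
\kappa_1=-\frac{mM_n}{2\bar J^4}+O(\bar J^{-5}).
$$

## IV. The bond disorder on the rungs

### A. Non-zero fermion mass

Our main result concerns arbitrarily weak disorder at fixed $m$ and $\bar J$.

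**Theorem 2.** *Let $(m,\bar J)$ be a gapped V0 point with $\liminf_n|\kappa_r|>0$ for some odd $r$. There is a function $\epsilon(\delta)\to0$ such that, for all small $\delta>0$, all $L$, all $|h|\le1$ and any fixed boundary condition, the ground states of $H-hO$ satisfy*

$$
\frac{|\mathbb E\langle O\rangle|}{L}\le\epsilon(\delta)+\frac{C}{\delta^2}\Big(L^{-1/2}+|h|^{1/2}\Big).\tag{8}
$$

*Hence $\lim_{\delta\to0^+}M(\delta)=0$, although $M(0)>0$. By Theorem 1, the hypotheses hold for every $m\ne0$ and all sufficiently large $\bar J$.*

The second result concerns fixed disorder. It includes the values $m=0.25$, $\delta=0.1$ used in Ref. [4].

**Theorem 3.** *For every $m\ne0$ and $\delta>0$ there is $C(m,\delta)$ such that $M(\delta)\le C(m,\delta)\,\bar J^{-1/2}$ for all large $\bar J$.*

Thus the order tends to zero in the very limit in which the clean order saturates.

Both proofs compare $O$ with an operator that the disorder does control. For odd $r$ define

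$$
w_i=(-1)^i(1-\xi_i^2)(\xi_{i+r}-\xi_{i-r}),\qquad W=\delta\sum_iw_iK_i .\tag{9}
$$

The first step is an Aizenman–Wehr-type estimate, valid for all parameters.

**Lemma 1.** *For $|h|\le1$ and any fixed boundary condition, the ground states of $H-hO$ satisfy $|\mathbb E\langle W\rangle|\le CL\,(L^{-1/2}+|h|^{1/2})$.*

*Proof.* Let $E(\xi)$ be the ground-state energy, and let $\Lambda$ be a block with an odd number $\ell$ of rungs. Reversing the order of the $\xi_i$ in $\Lambda$ changes $E$ by at most $C(1+|h|\ell)$. Indeed, we can cut the block out, switch off the field in it, reflect it about its central rung, and glue it back.

The variable

$$
S=4\sum_{i,\,i+r\in\Lambda}(-1)^i\xi_i\xi_{i+r}
$$

is odd under this reversal, and $\mathbb ES^2\le2\ell$. Hence $|\mathbb E(ES)|\le C(1+|h|\ell)\sqrt\ell$.

On the other hand, $\partial E/\partial\xi_i=-\delta\langle K_i\rangle$ almost everywhere, and $w_i$ vanishes at $\xi_i=\pm1$. Integration by parts gives

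$$
\mathbb E(ES)=-\delta\sum_{i\in\Lambda}\mathbb E\big[w_i\langle K_i\rangle\big]+O(\delta r),
$$

where the error comes from the terms of $w_i$ that reach outside $\Lambda$. Summing over blocks with $\ell\approx\min(L,1/|h|)$ proves the claim. ∎

Now let $E_L(t,\eta)$ be the mean ground-state energy of $H-tW-\eta O$. This operator is the ladder with couplings $\bar J+\delta v_i$, where $v_i=\xi_i+tw_i$, in a field $\eta$. Using a ground state of $H-hO$ as a trial state gives

$$
\eta\,\mathbb E\langle O\rangle\le|t|\,|\mathbb E\langle W\rangle|+\big[E_L(0,0)-E_L(t,\eta)\big]+2|h|L .\tag{10}
$$

The parameter $t$ gives the couplings an alternating correlation:

$$
\mathbb E\,v_iv_j=\tfrac13\delta_{ij}+\tfrac49\,t\,(-1)^{\min(i,j)}\delta_{|i-j|,r}+O(t^2),\tag{11}
$$

where the last term has finite range. Through $\kappa_r$, this correlation acts as a uniform field. We will choose $\eta$ to cancel it, so that the bracket in (10) is small.

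The difficulty is to bound $E_L(t,\eta)$ from below with precision $o(\delta^2)$ per rung. Perturbation theory does not apply to a long ladder, which contains domain walls. Cutting it into short pieces costs far too much energy. Reflection positivity removes the cost of the cuts.

**Lemma 2.** *Divide a ring into at least two blocks of two or more rungs. For arbitrary $J_i$ and $h$, the ground-state energy of $H-hO$ is at least half the sum of the ground-state energies of the rings formed by joining each block to its mirror image.*

*Proof.* Expand ${\rm Tr}\,e^{-\beta(H-hO)}$ in a Dyson series in the flips. Split each diagonal link term equally between the two ends of the link. The weight of a history is then a product of link factors and real site factors. A link factor is the product of its hopping amplitudes. A site factor depends only on the histories of the three links at that site, and it contains the constraint and the fermionic signs.

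Sum over all links except those on the cuts. Block $p$ becomes a bounded real kernel $T_p(\gamma,\gamma')$, where $\gamma,\gamma'$ are the histories of the leg links on its two cuts. These histories carry a finite positive measure. The partition function is

$$
{\rm Tr}\,(T_1T_2\cdots)\le\prod_p\|T_p\|_{\rm HS}.
$$

The mirror image of block $p$ has the transposed kernel. So $\|T_p\|^2_{\rm HS}$ is the partition function of the doubled block, with a mirrored sign convention that is equivalent to (2). Taking $\beta\to\infty$ proves the lemma. ∎

The mirror passes through leg links, so it preserves the form of $O$. The doubled blocks can be short enough for ordinary perturbation theory. This yields the next lemma, proved in Appendix B.

**Lemma 3.** *At a gapped V0 point, let $n\in4\mathbb N$ be nearest to $\delta^{-1/3}$, let $|t|\le1$, and put $\eta=-4\delta^2t\kappa_r/(9M_n)$, evaluated on the ring of length $n$. Then*

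$$
E_L(0,0)-E_L(t,\eta)\le\delta^2L\,[\epsilon_1(\delta)+Ct^2]+Cn,
$$

*where $\delta^{1/6}\le\epsilon_1(\delta)\to0$.*

*Proof of Theorem 2.* We may assume $L\ge\delta^{-4}$ and $|h|\le\delta^4$, since otherwise (8) is trivial. Take $|t|=\sqrt{\epsilon_1}$, with the sign chosen so that $\eta\,\mathbb E\langle O\rangle\ge0$. By hypothesis $|\eta|\ge\delta^2|t|/C$. Insert Lemmas 1 and 3 into (10) and divide by $|\eta|L$:

$$
\frac{|\mathbb E\langle O\rangle|}L\le\frac C{\delta^2}\big(L^{-1/2}+|h|^{1/2}\big)+C\sqrt{\epsilon_1}+C\,\frac{n/L+|h|}{\delta^2\sqrt{\epsilon_1}} .
$$

The last term is $O(\delta)$. This proves (8), and (4) then gives $M(\delta)\le\epsilon(\delta)$. ∎

Theorem 3 follows from (10) in the same way, with the expansion in $1/\bar J$ in place of Lemma 3 (Appendix C).

### B. Field-theoretic estimate near the Ising line

This subsection is a scaling argument, not a proof, and nothing else depends on it.

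At a one-dimensional critical point with $z=1$, static disorder coupled to an operator of dimension $D$ has renormalization-group eigenvalue $3/2-D$. Irrelevance thus requires correlations that decay faster than $r^{-3}$, rather than the $r^{-2}$ used in Ref. [4]. Since $\bar J$ tunes the transition, $K_i$ contains the energy operator, with $D=1$. This alone gives a crossover length $\delta^{-2}$.

The induced random field has strength $\delta^2$ and couples to the order parameter, with $D=1/8$. It gives the shorter length

$$
L_*\sim(\delta^2)^{-8/11}=\delta^{-16/11}.
$$

Rung disorder $\delta$ should therefore resemble leg disorder of order $\delta^2$. This fits Ref. [4], where the transition is rounded by leg disorder $0.1$ but only by rung disorder near $0.4$. On this reading, the reported threshold is the point at which $L_*$ falls below the simulated sizes. At $\delta=0.1$ the length $L_*$ would be about $7.5$ times larger.

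### C. Zero fermion mass

At $m=0$, charge conjugation is a symmetry of every sample. It reverses $O$ and fixes each $K_i$, so all $\kappa_r$ vanish and no random field appears. Clean Ising scaling nevertheless fails, as it does at any mass.

Chayes, Chayes, Fisher and Spencer [13] proved the finite-size bound $\nu\ge2$ by comparing disorder distributions. That argument does not apply directly to a shifted box, whose support moves. The following variant, in the spirit of Ref. [14], does.

**Proposition 4.** *Let $Q$ be any function of the $L$ rung couplings. Let its mean and standard deviation be $\bar Q,\sigma$ at $\bar J$, and $\bar Q',\sigma'$ at $\bar J+x/L$, where $0<x<2\delta L$. Then*

$$
|\bar Q-\bar Q'|\le(\sigma+\sigma')\Big[\Big(1-\frac{x}{2\delta L}\Big)^{-L}-1\Big]^{1/2}.\tag{12}
$$

*Proof.* Let $A$ be the event that every coupling lies in the overlap of the two boxes. It has probability $p=(1-x/2\delta L)^L$ under both laws, and the two laws conditioned on $A$ coincide. By Cauchy–Schwarz,

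$$
|\mathbb E(Q|A)-\bar Q|=|{\rm Cov}(Q,1_A)|/p\le\sigma\sqrt{1/p-1}.
$$

The same holds for $\bar Q'$, and adding the two bounds gives (12). ∎

The bracket in (12) tends to $e^{x/2\delta}-1$. Take $Q$ to be a rescaled order parameter. If its mean collapses with $\nu=1$ onto a non-constant function of $(\bar J-\bar J_c)L$, then its sample-to-sample fluctuations cannot vanish as $L\to\infty$. For irrelevant disorder they would vanish.

Hence none of the three transitions can be governed by the clean Ising fixed point. At $m=0$ the natural expectation, which we do not prove, is Fisher's infinite-randomness fixed point [15].

## V. Bond disorder on the legs

With random leg hoppings, Eq. (6) is multiplied by the squared hopping of the link. The field in (7) is then linear in the disorder, which accounts for the prompt rounding found in Ref. [4] at $m\neq0$.

At $m=0$ the ground state depends only on the ratios of the leg hoppings to $\bar J$. A change of $\bar J$ by $x/L$ moves the ends of their box distribution by $O(x/L)$. The overlap event again has probability bounded away from zero under both laws, with identical conditional laws. The conclusion of Section IV C therefore also holds for leg disorder at zero mass.

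## VI. Conclusion

Rung disorder in the massive quantum link ladder is a random field at second order. At strong rung hopping we have proved that the V0 order is discontinuous at zero disorder, and that at any fixed disorder it tends to zero as $\bar J\to\infty$. We have also shown that the transitions cannot retain clean Ising scaling. Our results do not contradict the stability of the SPT phase reported in Ref. [4].

Two points remain open. First, our bounds make $M(\delta)$ arbitrarily small, but they do not show that it is exactly zero at fixed $\delta$ and $\bar J$, as the Imry–Ma argument predicts. Second, at intermediate $\bar J$, including the neighbourhood of the Ising line, Theorem 2 assumes the clean gap and a non-zero $\kappa_r$. Both are properties of the clean ladder and can be tested without any disorder averaging.

## Appendix A: The spin form of the Hamiltonian

By Gauss's law, the occupation of a site is $\frac12\pm\frac12\sum_e\tau_e$, where the sum runs over its three links and the upper sign applies to even sites. The mass term is therefore $m\sum_e\tau_e$.

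Order the sites as $(0,0),(0,1),(1,0),\dots$ and apply the Jordan–Wigner transformation. Rung hops carry no sign. Hops across $a_i$ and $b_i$ carry the parities of the sites $(i,1)$ and $(i+1,0)$, which equal $\pm b_{i-1}b_i\rho_i$ and $\pm a_ia_{i+1}\rho_{i+1}$. Constant signs, including the one at the seam of a ring, are removed by conjugating with $\tau_e$.

A controlled-$Z$ gate on links $e,f$ multiplies $F_e$ by $\tau_f$ and $F_f$ by $\tau_e$. Gates on all pairs $(a_i,b_i)$ and $(b_{i-1},a_i)$ reduce the two signs to $\rho_i$ and $\rho_{i+1}$. Whenever the respective flips are allowed, these equal $-a_{i-1}$ and $-b_{i+1}$. Gates on all pairs $(b_i,b_{i+1})$ then give (2).

A single gate on two adjacent links of a leg moves the sign from one flip to the other. None of these transformations changes $K_i$ or $O$.

## Appendix B: Second-order bounds

In this appendix $H$ is the clean Hamiltonian on a ring. For $\|V\|\le\Delta/8$, the Schur complement formula gives

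$$
\inf{\rm spec}(H+V)=ne_0+\lambda_{\min}(PVP-PVGVP)+O(\|V\|^3+e^{-cn}).\tag{B1}
$$

Apply Lemma 2 with uniform couplings, and then (B1) with $V=-hO$ and $h=n^{-2}$. This gives $e(0,h)\ge e_0-hM_n-O(n^{-3})$. Concavity gives $e(0,h)\le e_0-hM(0)$. Hence $M_n\ge M(0)-O(1/n)$.

**Quasi-local operators.** Let $f_0$ be smooth and even, equal to $1$ for $|\omega|\le\Delta/4$ and to $0$ for $|\omega|\ge\Delta/2$. Put $f_1=(1-f_0)/\omega$. For an operator $B$, let $B_f$ have matrix elements $f(E-E')B_{EE'}$ between eigenstates of $H$.

We use the standard consequence of the Lieb–Robinson bound [16] that, for local $B$, both $B_{f_0}$ and $B_{f_1}$ are quasi-local. That is, their tails decay faster than any power of the distance, uniformly in $n$. The operators used below all preserve admissibility.

The operator $A_j=(K_j)_{f_1}$ is anti-Hermitian and obeys $A_jP=GK_jP+O(e^{-cn})$. Thus

$$
\chi^\pm_{ij}=\langle\pm|[K_i,A_j]|\pm\rangle+O(e^{-cn}),
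$$

which decays faster than any power of $|i-j|$.

The operator $\tilde O=O_{f_0}$ is a sum of quasi-local terms, and $\tilde O|\pm\rangle=\pm nM_n|\pm\rangle$. Therefore

$$
(2nM_n)^p\langle+|B|-\rangle=\langle+|{\rm ad}^{\,p}_{\tilde O}B|-\rangle .
$$

For $B=K_i$ or $B=K_iA_j$, the right side is bounded uniformly in $n$. So for every $p$,

$$
\langle+|K_i|-\rangle=O(n^{-p}),\qquad\langle+|K_iGK_j|-\rangle=O(n^{-p}).\tag{B2}
$$

**Upper bound.** Use the trial state $\exp(\delta\sum_j\xi_jA_j)|+\rangle$ on a ring of length $n'$, and expand its energy in nested commutators. The first order has zero mean. The second order has mean $-\delta^2n'\chi_{00}/6$, up to exponentially small terms. By quasi-locality the remainder is at most $C\delta^3n'$.

Let $n'\to\infty$ along a sequence on which $\chi_{00}$ tends to $\chi_*=\limsup_n\chi_{00}$. Gluing then gives

$$
E_L(0,0)\le L\big[e_0-\delta^2\chi_*/6+C\delta^3\big]+C.\tag{B3}
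$$

**Lower bound.** At a cost $Cn$, glue the ladder into a ring made of blocks of $n/2$ rungs, and apply Lemma 2. Each doubled block is a clean ring of length $n$ perturbed by

$$
V=-\delta\sum_iv_iK_i-\eta O,
$$

with $v_i$ continued by reflection. Here $\|V\|\le C\delta n$, so (B1) applies. By (B2), the off-diagonal elements of $PVP-PVGVP$ are negligible. The diagonal ones equal, up to $O(\delta^3n^2)$,

$$
Y_\pm=-\delta k\sum_iv_i-\frac{\delta^2}2\sum_{i,j}\chi^\pm_{ij}v_iv_j\mp\eta nM_n .
$$

The $v_i$ are centred. Because $r$ is odd, the alternating term of (11) has the same form in both halves of the ring. Pairs $i,j$ in different halves contribute $O(1)$ to the mean of the double sum, by the decay of $\chi$. Therefore

$$
\mathbb EY_\pm=-\delta^2n\big[\chi_{00}/6+O(t^2+1/n)\big]\mp n\big[\tfrac49\delta^2t\kappa_r+\eta M_n\big].
$$

The last bracket vanishes by the choice of $\eta$.

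Changing one $\xi_j$ changes $Y_+-Y_-$ by $O(\delta^2)$. By the Efron–Stein inequality, its standard deviation is $O(\delta^2\sqrt n)$. Since $\min(Y_+,Y_-)=\frac12(Y_++Y_-)-\frac12|Y_+-Y_-|$, we obtain

$$
E_L(t,\eta)\ge L\big[e_0-\delta^2\chi_{00}/6-C\delta^2(t^2+n^{-1/2}+\delta n^2)\big]-Cn.\tag{B4}
$$

For $n\approx\delta^{-1/3}$ we have $n^{-1/2}+\delta n^2=O(\delta^{1/6})$ and $\chi_{00}\le\chi_*+o(1)$. Subtracting (B4) from (B3) proves Lemma 3. ∎

## Appendix C: Strong rung hopping

In this appendix the constants are independent of $\bar J$.

### 1. Controlled expansion

Let $J_i=\bar J+x_i$ with bounded $x_i$. On a ring, write

$$
H=-\bar JL+\bar J\mathcal N+V,\qquad\mathcal N=\sum_i(1-K_i).
$$

The terms of $\mathcal N$ commute and have eigenvalues $0,1,2$. We call a rung with a non-zero eigenvalue a *defect*.

We use the local Schrieffer–Wolff scheme [17]. Any finite-range term splits into finite-range parts that change $\mathcal N$ by definite integers, and each part with a non-zero change is a commutator with $\mathcal N$. Removing these parts order by order gives, for any $p$, a unitary $U$ such that

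$$
\tilde H=U^\dagger HU=-\bar JL+\bar J\mathcal N+\sum_iD_i+R.\tag{C1}
$$

The generator of $U$ is a sum of finite-range terms of size $O(1/\bar J)$, polynomial in the $x_i$. Each $D_i$ is bounded, has finite range and commutes with $\mathcal N$. Also $\|R\|\le C\bar J^{-p}L$, and derivatives of $R$ with respect to individual $x_i$ are $O(\bar J^{-p})$. We fix $p=20$.

Consider a window slightly larger than the support of $D_i$. If it contains no defect, it shows one of the four patterns $q$. The operator $D_i$ cannot create a defect there, and it cannot change the outer links. It therefore acts as a number $u_i(q)$. Denoting by $q_i$ the pattern read from $(a_i,b_i)$, we get

$$
\pm\Big[\tilde H+\bar JL-\bar J\mathcal N-\sum_iu_i(q_i)\Big]\le C\mathcal N+C\bar J^{-p}L.\tag{C2}
$$

The sum $\mathcal E_q=\sum_iu_i(q)$ is the Rayleigh–Schrödinger series for pattern $q$, apart from the constant $-\bar JL$. In (C2) we may replace $u_i$ by any bounded finite-range density with the same ring sums. Closing an interval into a ring shows that this changes the energy of each defect-free stretch by only $O(1)$. We may thus take

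$$
u_i(\pm)=\bar u_i\pm\phi_i,\qquad\phi_i=\frac{m(-1)^ix_ix_{i+1}}{2\bar J^4}+O(\bar J^{-5}),\tag{C3}
$$

$$
u_i({\rm staggered})=\bar u_i+\frac1{24\bar J^3}+O(\bar J^{-4}).\tag{C4}
$$

Equation (C3) follows from (7). By charge conjugation, $\mathcal E_+-\mathcal E_-$ is odd in $m$, so higher orders in the leg hopping start at $m\bar J^{-4}$. At that order they are independent of the $x_i$ and cancel by translation symmetry.

To obtain (C4), note that the odd parts of (6) cancel between the legs of a staggered pattern. It remains to compare the fourth orders at $m=x_i=0$, which we do in units of $\bar J$. The patterns differ only through processes that flip one link on each leg twice, where the two links share a rung. Let $\alpha,\beta$ be their values.

The first and last steps each have amplitude $1/2$ and denominator $2$, giving a common factor $-1/16$. The middle state either has excited shared rungs and no flipped link (two orderings), or has both links flipped (four orderings, allowed only if $\alpha=\beta$). The middle factors are:

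| Position of the links | Excited rungs | Both flipped | Change from $\alpha\beta=-1$ to $+1$ |
|---|---|---|---|
| Same plaquette | $2\cdot\frac14\left(\frac{2\alpha\beta}2+\frac14\right)$ | $4\cdot1\cdot\frac12$ | $3$ |
| Adjacent plaquettes | $2\cdot\frac14\cdot\frac{\alpha\beta}2$ | $4\cdot\frac12\cdot\frac13$ | $7/6$ |

A columnar pattern has $\alpha=\beta$ on the same plaquette and $\alpha=-\beta$ on the two adjacent ones. A staggered pattern has the reverse. The staggered energy is therefore higher by $(3-2\cdot\frac76)/16=1/24$ per rung.

### 2. Proof of Theorem 3

Take $r=1$, $x_i=\delta v_i$ and $t=\pm\bar J^{-3/2}$. Translation by one rung exchanges the columnar patterns and reverses $t$. Hence $\mathbb E\sum\bar u_i$ is even in $t$, and $\mathbb E\sum\phi_i$ is odd.

Second derivatives of $\mathcal E_\pm$ with respect to the $x_i$ are $O(\bar J^{-3})$ and have finite range. So $\mathbb E\sum\bar u_i$ differs from its value at $t=0$ by $O(t^2\bar J^{-3}L)$. By (11) and (C3),

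$$
\eta:=\frac1L\,\mathbb E\sum_i\phi_i=\frac{2m\delta^2t}{9\bar J^4}\big[1+O(1/\bar J)\big].
$$

Since $\|U^\dagger OU-O\|\le CL/\bar J$, Eqs. (C2)–(C4) give

$$
U^\dagger(H-tW-\eta O)U\ge-\bar JL+\sum_i\bar u_i+\sum_i(\phi_i-\eta)s_i+\frac{\bar J}2\mathcal N-C\Big(\bar J^{-p}+\frac{|\eta|}{\bar J}\Big)L .
$$

Divide the ring into blocks of even length $\ell\approx\bar J^4$, and consider the terms containing $s_i$ and $\mathcal N$.

- In a block with a defect, they add up to at least $\bar J/2-C\ell\bar J^{-4}>0$.
- In a block without defects, $s_i$ is constant, so they add up to at least $-|\sum_i(\phi_i-\eta)|$. This sum is centred and its terms are finitely dependent, so its mean modulus is at most $C\bar J^{-4}\sqrt\ell$.

The loss is thus at most $C\bar J^{-6}$ per rung. At $t=\eta=0$, we use the dressed $+$ pattern as a trial state. Altogether,

$$
E_L(0,0)-E_L(t,\eta)\le CL\big(\bar J^{-6}+|\eta|/\bar J\big).
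$$

Insert this into (10), choose the sign of $t$ so that $\eta>0$, and let $L\to\infty$ and then $h\downarrow0$. The term containing $W$ disappears by Lemma 1. Since $|\eta|$ is of order $\bar J^{-11/2}$, we obtain $M(\delta)\le C\bar J^{-1/2}$. ∎

### 3. Proof of Theorem 1

We use quantum Pirogov–Sinai theory. The expansion of Ref. [18] writes the partition function as a contour model in space-time, here of dimension two. Reference [19] gives the asymptotics of contour models on a torus. Together they yield the following statement.

Let $H_0$ be a periodic finite-range classical interaction with finitely many periodic ground states, satisfying the Peierls condition. Let $V$ be a periodic finite-range perturbation. For each $\epsilon>0$ there are $\beta_0,c>0$ such that, for all small $\lambda$, some number $N\ge1$ of the classical ground states are *stable* in the following sense. On rings of length $n\to\infty$ compatible with the period, and for a constant $e$,

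$$
{\rm Tr}\,e^{-\beta(H_0+\lambda V)}=e^{-\beta ne}\big[N+O(e^{-cn})\big],\qquad\beta=\beta_0n,\ 2\beta_0n,\ 3\beta_0n.\tag{C5}
$$

Moreover, the Gibbs state converges to an equal mixture of $N$ periodic states. Each of them agrees with its classical configuration on a unit cell with probability at least $1-\epsilon$.

We apply this on the full tensor product of link spins, with $H_0=\mathcal N$ and $\lambda=1/\bar J$. The operator $\mathcal N$ is diagonal once the rungs are written in the basis that diagonalizes their flip. Its ground states are the four patterns, and every defect costs at least $1$.

**The spectrum.** Let $E_j$ be the eigenvalues of $\mathcal N+V/\bar J$, and put $y_j=\exp[-\beta_0n(E_j-ne)]$. By (C5),

$$
\sum_jy_j(1-y_j)^2=O(e^{-cn}),\qquad\sum_jy_j=N+O(e^{-cn}).
$$

So exactly $N$ of the $y_j$ are exponentially close to $1$, and the others have an exponentially small sum. Thus $H$ has $N$ quasi-degenerate levels, followed by a gap of order $\bar J$. If $P$ projects onto these levels, the Gibbs state is $P/N$ up to exponentially small terms.

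These levels satisfy Gauss's law. The projector $\Pi$ onto a violation at a given site commutes with $H$, so ${\rm Tr}(P\Pi)$ is an integer. A violation implies a defect, and the defect density is $O(1/\bar J)$. By translation invariance, the integer is therefore zero.

**The stable patterns.** Equations (C2)–(C4) also hold on the full tensor product. Comparing with a columnar trial state shows that, in the frame (C1), the low levels have a density $O(\bar J^{3-p})$ of defects and staggered links. In the original frame this density is $O(1/\bar J)$, so no staggered pattern is stable.

Hence $N\le2$ and $M(0)\ge1-2\epsilon$. If $N=1$, translation symmetry would give $POP=0$, contradicting $M_n\ge M(0)-O(1/n)$. So $N=2$, and we have a gapped V0 point. Since $\epsilon$ is arbitrary, $M(0)\to1$ as $\bar J\to\infty$.

**The susceptibility.** By (B2), the first-order effective Hamiltonian on the doublet is a multiple of the identity, up to terms that vanish as $n\to\infty$. The second-order one is therefore unchanged by the $x$-dependent rotation $U$. Writing $\partial_i=\partial/\partial x_i$ at $x=0$, and evaluating in the rotated states,

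$$
-\chi^\pm_{01}=\langle\partial_0\partial_1\tilde H\rangle_\pm-2\,{\rm Re}\langle\partial_0\tilde H\,\tilde G\,\partial_1\tilde H\rangle_\pm+o(1),\qquad\tilde G=U^\dagger GU .
$$

The states $|\pm\rangle$ are invariant under translation by two rungs. So a fixed window around rung $0$ shows a columnar pattern, except with probability $O(\bar J^{3-p})$. On such a window $\partial_i\tilde H$ acts, up to $O(\bar J^{-p})$, as the number $\partial_i\mathcal E_\pm$. This number is the same for both signs, by reflection symmetry. The term containing $\tilde G$ is thus $O(\bar J^{3-p})$.

To the same accuracy, the first term is the average of $\partial_0\partial_1\mathcal E_+$ and $\partial_0\partial_1\mathcal E_-$, weighted by the probabilities of the two patterns. In $|\pm\rangle$ these probabilities differ by $\pm M_n+O(1/\bar J)$. Using (C3),

$$
\kappa_1=-\tfrac12\big[M_n+O(1/\bar J)\big]\,\partial_0\partial_1(\mathcal E_+-\mathcal E_-)+O(\bar J^{3-p})=-\frac{mM_n}{2\bar J^4}+O(\bar J^{-5}).\qquad∎
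$$
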